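\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Optimal diffusion rate for growing damping]{The optimal rate in the diffusion phenomenon for the wave equation with damping growing at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $u_{tt}-\Delta u+a(x)u_t=0$ in $\R^N$ or in an exterior domain, where $a$ is measurable and comparable to $\lr{x}^\alpha$ with $\alpha>0$. We determine the exact rate at which $u$ approaches the solution of the associated heat equation. The difference is smaller than the solution by a factor $t^{-1}$. A corrected heat solution achieves the factor $t^{-2(1+\alpha)/(2+\alpha)}$, and for generic data no heat solution does better. These estimates are the first cases of an expansion to all orders with optimal remainders. The proof combines resolvent estimates with pointwise bounds for the parabolic profiles.
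\end{abstract}
\keywords{Damped wave equation; diffusion phenomenon; unbounded damping; asymptotic expansion}

\maketitle

\section{Introduction}

Throughout, $N\ge2$, and $\Omega$ is either $\R^N$ or a connected exterior domain with smooth boundary and $0\notin\overline\Omega$. We are concerned with real solutions of
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+a(x)u_t=0,&x\in\Omega,\ t>0,\\
u(x,t)=0,&x\in\pa\Omega,\ t>0,\\
(u,u_t)(x,0)=(u_0,u_1)(x),&x\in\Omega.
\end{cases}
\end{equation}
The coefficient $a$ is only required to be measurable and to satisfy
\begin{equation}\label{a}
a_1\lr{x}^\alpha\le a(x)\le a_2\lr{x}^\alpha\qquad(x\in\Omega)
\end{equation}
with positive constants $\alpha,a_1,a_2$. Put $d\mu=a\,dx$, $H=L^2(\Omega,d\mu)$ and $V=H^1_0(\Omega)\cap H$. For $(u_0,u_1)\in V\times L^2(\Omega)$ the problem has a unique weak solution $u\in C([0,\infty);V)\cap C^1([0,\infty);L^2)$ with $u_t\in L^2(0,\infty;H)$; see Section~\ref{sec:wave}.

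The \emph{diffusion phenomenon} is the fact that, for large $t$, $u$ is close to the solution of
\begin{equation}\label{heat}
a(x)v_t-\Delta v=0,\qquad v|_{\pa\Omega}=0,\qquad v(0)=v_0:=u_0+a^{-1}u_1 .
\end{equation}
Thus $v(t)=e^{-tL}v_0$, where $L=-a^{-1}\Delta$ is the self-adjoint operator in $H$ given by the form $\int_\Omega\nabla f\cdot\nabla\bar g\,dx$ on $V$. Our aim is to find out exactly how close $u$ and $v$ are.

Scaling suggests the relevant exponents. Set
\[
\rho(t)=t^{\frac1{2+\alpha}},\qquad
\gamma=\frac{N+\alpha}{2(2+\alpha)},\qquad
\theta=\frac{\alpha}{2+\alpha},\qquad
\kappa=1+\theta=\frac{2(1+\alpha)}{2+\alpha}.
\]
At time $t$ a localized solution of \eqref{heat} occupies the region $|x|\lesssim\rho(t)$, whose $\mu$-measure is of order $t^{2\gamma}$. So one expects $\|v(t)\|_H\approx t^{-\gamma}$. In that region $a\approx t^\theta$, so the discarded term $u_{tt}$ should be smaller than $au_t$ by the factor $t^{-\kappa}$.

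For constant damping the subject goes back to Matsumura \cite{Ma}. Abstract comparison theorems are due to Ikehata and Nishihara \cite{IN} and Chill and Haraux \cite{CH}, and abstract expansions to Sobajima \cite{So}. For damping that decays at infinity, Todorova and Yordanov \cite{TY} proved almost sharp energy estimates, and the diffusion phenomenon was established in \cite{Wa,SW16}. Sobajima and Wakasugi \cite{SW23} obtained higher order expansions for smooth $a\sim a_0|x|^{\alpha}$ with $-1<\alpha\le0$. They assume smooth data, lose an arbitrarily small power of $t$, and restrict the order of the expansion when $\alpha\neq0$.

For growing damping, the result that we improve is \cite[Theorem 1.1]{SW18}. It concerns an exterior domain, a positive $a\in C^2(\overline\Omega)$ with $|x|^{-\alpha}a(x)\to a_0>0$, and compactly supported data in $(H^2\cap H^1_0)\times H^1_0$. It states that for every $\delta>0$,
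\begin{equation}\label{old}
\|u(t)-v(t)\|_H\le C_\delta\,t^{-\gamma-\frac{1+\alpha}{2+\alpha}+\delta}\|(u_0,u_1)\|_{H^2\times H^1},\qquad t\ge1.
\end{equation}
The same authors later admitted polynomially decaying data \cite{SW21}, using weights that stay below the endpoint exponent. Ikehata and Takeda \cite{IT} and Arnal, Gerhat, Royer and Siegl \cite{AGRS} treat much more general unbounded coefficients. They prove decay of $u$ itself at rates independent of $N$, such as $\|u(t)\|_H=O(t^{-1/2})$.

Abstract comparison theorems for noncommuting operators were proved by Radu, Todorova and Yordanov \cite{RTY}, by Nishiyama \cite{Ni}, and recently, for bounded damping, by Kr\'ol, Latushkin and Tomilov \cite{KLT}. After division by $a$, equation \eqref{dw} has the form studied in \cite{RTY}, where consecutive diffusion approximations are estimated under a Nash inequality. For $N\ge3$, however, $e^{-tL}$ admits no $L^1(d\mu)$--$L^2(d\mu)$ estimate (see \cite{SW18}), so no such inequality is available. As far as we know, the true size of $u-v$ for growing damping has not been determined.

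To state our results, put
\[
\ell(r)=\begin{cases}\log(e+r)&\text{if $N=2$ and $\Omega\ne\R^2$},\\ 1&\text{otherwise},\end{cases}
\]
and let $X$ be the space of functions with finite norm
\[
\|f\|_X=\int_\Omega\ell(|x|)|f|\,d\mu+\big\|\ell(|x|)\lr{x}^{\frac{N+\alpha}2}f\big\|_H .
\]
Let $B$ denote multiplication by $a^{-1}$, which is bounded on $H$. Define
\begin{gather*}
S_0(t)=e^{-tL},\qquad S_j(t)=\int_0^te^{-(t-s)L}BS_{j-1}(s)\,ds,\qquad U_j(t)=(-1)^j\pa_t^{2j}S_j(t),\\
p_j(t)=U_j(t)v_0+U_j'(t)Bu_0\qquad(j\ge0,\ t>0).
\end{gather*}
The first profile
\[
p_0(t)=v(t)+\pa_te^{-tL}(a^{-1}u_0)
\]
solves the same heat equation as $v$. Finally, for a function $w$ of $(x,t)$ write
\[
[w]_t=\|w(t)\|_H+t^{\frac12}\|\nabla w(t)\|_{L^2}+t^{1+\frac\theta2}\|w_t(t)\|_{L^2}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{a}. Let $(u_0,u_1)\in V\times L^2$ satisfy
\[
I:=\|\nabla u_0\|_{L^2}+\|u_1\|_{L^2}+\|u_0\|_X+\|a^{-1}u_1\|_X<\infty .
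\]
Then, for $t\ge1$,
\begin{equation}\label{main1}
[u-v]_t\le\frac{CI}{t^{\gamma+1}\ell(t)},\qquad
[u-p_0]_t\le\frac{CI}{t^{\gamma+\kappa}\ell(t)} .
\end{equation}
More generally, for every integer $n\ge0$ and all $t\ge1$,
\begin{equation}\label{main2}
\Big[u-\sum_{j=0}^{n-1}p_j\Big]_t\le\frac{C_nI}{t^{\gamma+n\kappa}\ell(t)} .
\end{equation}
The constants depend only on $n,N,\alpha,a_1,a_2$ and $\Omega$.
\end{theorem}

For data supported in $|x|\le R_0$ we have $I\le C(R_0)\|(u_0,u_1)\|_{H^1\times L^2}$. So the gain $\frac{1+\alpha}{2+\alpha}-\delta$ in \eqref{old} is raised to $1$ for $v$, and to $2\cdot\frac{1+\alpha}{2+\alpha}$ for $p_0$, under weaker hypotheses on both $a$ and the data. The case $n=0$ removes the loss $\delta$ from \cite[Corollary 1.2]{SW18} and improves that corollary by a logarithm when $N=2$.

\begin{corollary}
Under the assumptions of Theorem \ref{thm1}, for $t\ge1$,
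\[
\|\sqrt a\,u(t)\|_{L^2}+t^{\frac12}\|\nabla u(t)\|_{L^2}+t^{1+\frac\theta2}\|u_t(t)\|_{L^2}\le CI\,t^{-\gamma}\ell(t)^{-1}.
\]
\end{corollary}

The second theorem shows that the rates in $H$ are optimal for every coefficient satisfying \eqref{a}. Let $h=1$ if $\Omega=\R^N$. Otherwise let $h$ be the positive harmonic function in $\Omega$ that vanishes on $\pa\Omega$ and satisfies, at infinity, $h\to1$ if $N\ge3$ and $h=\log|x|+O(1)$ if $N=2$. Put
\[
M_0=\int_\Omega(au_0+u_1)h\,dx,\qquad M_1=\int_\Omega u_0h\,dx .
\]

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] If $M_1\ne0$, then $\|u(t)-v(t)\|_H\asymp t^{-\gamma-1}\ell(t)^{-1}$. If $M_1=0$, this norm is $o(t^{-\gamma-1}\ell(t)^{-1})$.
\item[(ii)] If $M_0\ne0$, then $\|u(t)\|_H\asymp t^{-\gamma}\ell(t)^{-1}$, and for every $n\ge1$,
\[
\limsup_{t\to\infty}\ t^{\gamma+n\kappa}\ell(t)\Big\|u(t)-\sum_{j=0}^{n-1}p_j(t)\Big\|_H>0 .
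\]
\item[(iii)] If $M_0\ne0$ and $w\in C((t_0,\infty);L^2_{\rm loc}(\Omega))$ is any distributional solution of $aw_t=\Delta w$, then
\[
\limsup_{t\to\infty}\ t^{\gamma+\kappa}\ell(t)\|u(t)-w(t)\|_H>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
We use no result of \cite{SW18}. In the arXiv version of that paper, the bounds displayed for the terms $\mathcal J_1$ and $\mathcal J_2$ gain only $t^{-1/2}$; Theorem \ref{thm1} in particular confirms \eqref{old} as stated. Data with slower spatial decay are treated in Remark \ref{rem:slow}. We do not treat damping that vanishes somewhere or decays at infinity.
\end{remark}

The plan of the proof is as follows. With $G(\la)=(\la+L)^{-1}$, the Laplace transform of $u$ is formally
\[
(\la^2B+\la+L)^{-1}(v_0+\la Bu_0)=\sum_{j\ge0}(-\la^2GB)^jG\,(v_0+\la Bu_0),
\]
and the $j$th term is the transform of $p_j$. In Section~\ref{sec:par} we show that each factor $\la^2GB$ gains $|\la|^\kappa$. We then prove pointwise bounds for $U_j(t)f$, but only in the region $|x|<\rho(t)$. By duality these bounds replace the missing $L^1$--$L^2$ estimate.

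In Section~\ref{sec:wave} we show that the remainder after $m$ terms is $O(t^{-m\kappa})$ for all data in $V\times L^2$. Since $m$ is arbitrary, no weighted energy estimate for the wave equation is needed. Section~\ref{sec:proof} combines the two steps, and Section~\ref{sec:opt} proves the lower bounds.

Several ingredients have precedents. Successive parabolic approximations appear in \cite{RTY,So,SW23}, and low-frequency resolvent analysis in \cite{Ni,JR,AGRS}. The gain $t^{-\theta/2}$ in unweighted norms appears in \cite{AGRS}. For constant damping, the logarithm in planar exterior domains and the role of $h$ are known from \cite{GS,ISTW}.

We close the introduction with some notation. We write $\|\cdot\|$ for the norm of $L^2(\Omega,dx)$, $\lr{x}=(1+|x|^2)^{1/2}$, and $D_R=\{|x|<R\}$. Functions on $\Omega$ are extended by zero, and spaces are complexified when resolvents occur. The letters $C,c$ denote positive constants, which may depend on the indices $j,k,m,n$. We often use, with $\rho=\rho(t)$,
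\[
\rho^{\frac{N+\alpha}2}=t^\gamma,\qquad\rho^\alpha=t^\theta,\qquad\rho^2=t^{1-\theta}=t^{2-\kappa},\qquad\ell(\rho)\asymp\ell(t)\quad(t\ge1).
\]

\section{Estimates for the parabolic profiles}\label{sec:par}

\subsection{Resolvent bounds}
The growth of $a$ enters through the following inequality.

\begin{lemma}\label{lem:int}
For $f\in V$ and $r>0$,
\[
\|f\|^2\le Cr^{\theta-1}\big(\|\nabla f\|^2+r\|f\|_H^2\big).
\]
\end{lemma}

\begin{proof}
For $r\ge1$ this follows from $a\ge a_1$. For $r<1$ put $R=r^{-1/(2+\alpha)}$. Take $\zeta\in C_c^\infty(D_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $D_R$ and $|\nabla\zeta|\le C/R$. Poincar\'e's inequality for $\zeta f$ gives
\[
\|f\|^2\le CR^2\|\nabla f\|^2+C\int_{|x|>R}|f|^2dx\le CR^2\|\nabla f\|^2+CR^{-\alpha}\|f\|_H^2 .
\]
Here $R^2=r^{\theta-1}$ and $R^{-\alpha}=r^\theta$.
\end{proof}

Let $\Sigma=\{\la\ne0:|\arg\la|\le3\pi/4\}$. For $\la\in\Sigma$ put
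\[
K(\la)=-\la^2G(\la)B,\qquad\|f\|_\la^2=\|\nabla f\|^2+|\la|\|f\|_H^2 .
\]
If $w=G(\la)g$, then
\[
c\|w\|_\la^2\le\big|\|\nabla w\|^2+\la\|w\|_H^2\big|=|(g,w)_H| .
\]
When $g=Bf$ with $f\in V$, Lemma \ref{lem:int} bounds the right side by $\|f\|\|w\|\le C|\la|^{\theta-1}\|f\|_\la\|w\|_\la$. Hence
\begin{equation}\label{GK}
\|G(\la)g\|_\la\le C|\la|^{-1/2}\|g\|_H,\qquad
\|K(\la)f\|_\la\le C|\la|^\kappa\|f\|_\la\qquad(\la\in\Sigma).
\end{equation}

Let $\Gamma_\ep$ be the boundary of $\{\la\in\Sigma:|\la|\ge\ep\}$, traversed from the lower to the upper half-plane. For $f\in V$ and $t\ge1$ put
\[
|f|_t=\|f\|_H+t^{1/2}\|\nabla f\|+t^{\theta/2}\|f\| .
\]
By Lemma \ref{lem:int} with $r=1/t$, the third term is controlled by the first two.

\begin{lemma}\label{lem:U}
The operators $U_j(t)$ are smooth in $t>0$. They and their time derivatives are real and self-adjoint in $H$ and map $H$ into $D(L)$. With $U_{-1}=0$,
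\begin{equation}\label{eqU}
U_j'+LU_j=-BU_{j-1}'' .
\end{equation}
Moreover, for $j,k\ge0$, $t\ge1$ and $f\in H$,
\begin{equation}\label{UH}
|U_j^{(k)}(t)f|_t\le Ct^{-j\kappa-k}\|f\|_H .
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transform of $S_j$ is $(GB)^jG$. It is holomorphic near $\Sigma$, and its norm on $\Sigma$ is at most $C|\la|^{-j-1}$. Laplace inversion and differentiation give, for any $\ep>0$,
\begin{equation}\label{Uint}
U_j^{(k)}(t)=\frac1{2\pi i}\int_{\Gamma_\ep}e^{\la t}\la^kK(\la)^jG(\la)\,d\la .
\end{equation}
Both the adjoint and the complex conjugate of $K(\la)^jG(\la)$ equal $K(\bar\la)^jG(\bar\la)$. This gives self-adjointness and reality. The identities $(\la+L)G=1$ and $(\la+L)K^jG=-\la^2BK^{j-1}G$ give \eqref{eqU}. Finally, \eqref{GK} yields $\|K^jGf\|_\la\le C|\la|^{j\kappa-1/2}\|f\|_H$, and \eqref{UH} follows on taking $\ep=1/t$.
\end{proof}

For fixed $t\ge1$ and real $f\in H$ we write
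\[
w_{j,k}=t^{j\kappa+k}U_j^{(k)}(t)f,\qquad w_{-1,k}=0 .
\]
With $\rho=\rho(t)$, equation \eqref{eqU} becomes
\begin{equation}\label{eqw}
\Delta w_{j,k}=t^{-1}a\,w_{j,k+1}+\rho^{-2}w_{j-1,k+2}\qquad\text{in }\Omega .
\end{equation}

\subsection{Pointwise bounds in the diffusive region}

\begin{lemma}\label{lem:pt}
For $j,k\ge0$, $t\ge1$, $f\in H$ and a.e.\ $x\in\Omega\cap D_{\rho(t)}$,
\[
|U_j^{(k)}(t)f(x)|\le Ct^{-\gamma-j\kappa-k}\,\frac{\ell(|x|)}{\ell(t)}\,\|f\|_H .
\]
\end{lemma}

\begin{proof}
We may take $f$ real with $\|f\|_H=1$. Put $W_{j,k}(y)=t^\gamma|w_{j,k}(\rho y)|$ for $y\in\R^N$. Since $\rho^{N/2}=t^{\gamma-\theta/2}$, \eqref{UH} gives $\|W_{j,k}\|_{L^2(\R^N)}\le C$.

Test \eqref{eqw} with $\varphi\,w_{j,k}(w_{j,k}^2+\ep^2)^{-1/2}\in H^1_0(\Omega)$, where $0\le\varphi\in C_c^\infty(\R^N)$, and let $\ep\to0$. This gives Kato's inequality for the extension of $w_{j,k}$ by zero. Since $t^{-1}a\le C\rho^{-2}$ on $D_{4\rho}$, we obtain
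\begin{equation}\label{kato}
-\Delta W_{j,k}\le C(W_{j,k+1}+W_{j-1,k+2})\qquad\text{in }\mathcal D'(D_4).
\end{equation}

Suppose that $W\ge0$ and $-\Delta W\le F$ in $D_s$, with $F\ge0$ and $s\le4$. Then $W$ minus the Newton potential of $F1_{D_s}$ is subharmonic in $D_s$. The mean value inequality and Young's inequality give
\[
\|W\|_{L^q(D_{s'})}\le C\big(\|W\|_{L^1(D_s)}+\|F\|_{L^p(D_s)}\big)
\]
whenever $s'<s$, $2\le p\le q\le\infty$ and $1/p-1/q<2/N$. Apply this to \eqref{kato} with the exponents $1/p_i=(1-i/N)/2$ and the radii $s_i=4-2i/N$. By induction on $i=0,\dots,N$, every $W_{j,k}$ is bounded in $L^{p_i}(D_{s_i})$, uniformly in $t$ and $f$. For $i=N$ we get $\|W_{j,k}\|_{L^\infty(D_2)}\le C$. This proves the lemma when $\ell=1$.

Now let $N=2$ and $\Omega\ne\R^2$. Fix $r_0\in(0,1/2]$ with $\overline{D_{r_0}}\cap\overline\Omega=\emptyset$. By what we have just shown, $z=t^\gamma|w_{j,k}|$ satisfies $z\le C_1$ and $-\Delta z\le4C_1\rho^{-2}$ in $D_{2\rho}$, for some constant $C_1$. It also vanishes near $|x|=r_0$. The function
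\[
b(x)=2C_1\frac{\log(|x|/r_0)}{\log(\rho/r_0)}-C_1\frac{|x|^2-r_0^2}{\rho^2}
\]
satisfies $-\Delta b=4C_1\rho^{-2}$, vanishes on $|x|=r_0$, and is at least $C_1$ on $|x|=\rho$. The weak maximum principle gives $z\le b\le C\ell(|x|)/\ell(t)$ for $r_0<|x|<\rho$.
\end{proof}

\subsection{Decay for localized data}
For $f\in H$ and $t\ge1$ define
\[
\omega(t;f)=\frac1{t^\gamma\ell(t)}\int_{|x|<\rho(t)}\ell(|x|)|f|\,d\mu+\|1_{\{|x|\ge\rho(t)\}}f\|_H .
\]
On $|x|\ge\rho(t)$ we have $\ell(|x|)\lr{x}^{(N+\alpha)/2}\ge c\,t^\gamma\ell(t)$. Therefore
\begin{equation}\label{omX}
\omega(t;f)\le Ct^{-\gamma}\ell(t)^{-1}\|f\|_X .
\end{equation}

\begin{proposition}\label{prop:loc}
For $j,k\ge0$, $t\ge1$ and $f\in H$,
\[
|U_j^{(k)}(t)f|_t\le Ct^{-j\kappa-k}\omega(t;f).
\]
\end{proposition}

\begin{proof}
We may take $f$ real. For $\|g\|_H=1$, self-adjointness gives $(U_j^{(k)}f,g)_H=(f,U_j^{(k)}g)_H$. Estimate the integral over $|x|<\rho$ by Lemma \ref{lem:pt} and the rest by \eqref{UH}. This yields $\|w_{j,k}\|_H\le C\omega(t;f)$ for all $j,k$.

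Next, multiply \eqref{eqw} by $tw_{j,k}$ and integrate:
\[
t\|\nabla w_{j,k}\|^2\le\|w_{j,k+1}\|_H\|w_{j,k}\|_H+t^\theta\|w_{j-1,k+2}\|\,\|w_{j,k}\| .
\]
Since $|w|_t^2\le C(\|w\|_H^2+t\|\nabla w\|^2)$, it follows that
\[
|w_{j,k}|_t\le C\big(\|w_{j,k}\|_H+\|w_{j,k+1}\|_H+|w_{j-1,k+2}|_t\big).
\]
Induction on $j$ completes the proof.
\end{proof}

\section{Remainder estimates for the damped wave equation}\label{sec:wave}

We write \eqref{dw} as $Bu''+u'+Lu=0$. A weak solution of $Bw''+w'+Lw=F$, with $F\in L^2_{\rm loc}(H)$, is a function $w\in C(V)\cap C^1(L^2)$ with $w'\in L^2_{\rm loc}(H)$ that satisfies the equation when tested against $V$. Put $E(w;t)=\frac12(\|\nabla w(t)\|^2+\|w'(t)\|^2)$. Mollification in time gives
\begin{equation}\label{energy}
E(w;t)+\int_s^t\|w'\|_H^2\,d\tau=E(w;s)+\int_s^t(F,w')_H\,d\tau .
\end{equation}
This implies uniqueness for \eqref{dw}, together with the bounds
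\begin{equation}\label{apriori}
E(u;t)\le\mathcal E^2,\qquad\|u(t)\|_H\le(1+\sqrt t)\,\mathcal E,\qquad
\mathcal E:=\|u_0\|_H+\|\nabla u_0\|+\|u_1\| .
\end{equation}
For compactly supported data, existence reduces to the case of bounded damping by finite speed of propagation. The general case follows by density from \eqref{energy} and \eqref{apriori}.

The goal of this section is the following estimate, in which the data need not be localized.

\begin{proposition}\label{prop:rem}
Let $(u_0,u_1)\in V\times L^2$, $m\ge1$ and $r_m=u-\sum_{j<m}p_j$. Then
\[
\|r_m(t)\|_H+\|\nabla r_m(t)\|+\|r_m'(t)\|\le Ct^{-m\kappa}\mathcal E\qquad(t\ge1).
\]
\end{proposition}

We first invert $P(\la)=\la^2B+\la+L$. Put $\sigma=a_1/4$ and $\Sigma_\sigma=\{\la\in\Sigma:\re\la\ge-\sigma\}$.

\begin{lemma}\label{lem:res}
The inverse $\mathcal R(\la)=P(\la)^{-1}:H\to V$ exists and is holomorphic near $\Sigma_\sigma$. For $\la\in\Sigma_\sigma$,
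\[
\|\mathcal R(\la)g\|_H\le C|\la|^{-1}\|g\|_H,\qquad
\|\nabla\mathcal R(\la)g\|\le C(1+|\la|^{-1/2})\|g\|_H .
\]
\end{lemma}

\begin{proof}
For $f\in V$ let $q=\la^2\|f\|^2+\la\|f\|_H^2+\|\nabla f\|^2$. If $\re\la\ge0$, then $\re(\bar\la q)\ge|\la|^2\|f\|_H^2$. If $-\sigma\le\re\la<0$, then $|\im\la|\ge|\la|/\sqrt2$ and
\[
|\im q|=|\im\la|\big(\|f\|_H^2+2\re\la\,\|f\|^2\big)\ge\tfrac12|\im\la|\,\|f\|_H^2 .
\]
In both cases $|\la|\|f\|_H^2\le C|q|$. Consequently
\[
\|\nabla f\|^2\le|q|+(|\la|^2/a_1+|\la|)\|f\|_H^2\le C(1+|\la|)|q| .
\]
By the Lax--Milgram theorem, $P(\la):V\to V'$ is invertible, and the inverse is holomorphic because $P$ is. For $f=\mathcal R(\la)g$ we have $|q|\le\|g\|_H\|f\|_H$, which gives the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
By \eqref{apriori} and \eqref{UH} we may assume $t\ge2$.

\smallskip\noindent\textbf{Step 1 (splitting of frequencies).}
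Take a real $\eta\in C^\infty(\R)$ that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $z=\eta u$ solves
\[
Bz''+z'+Lz=F:=B(\eta''u+2\eta'u')+\eta'u .
\]
The function $F$ is supported in $0\le t\le1$, and $\|F(t)\|_H\le C\mathcal E$. Its Laplace transform $\hat F$ is therefore entire and bounded by $C\mathcal E$ in the strip $-\sigma\le\re\la\le1$. By Plancherel's theorem, its $L^2$ norm on each vertical line of this strip is at most $C\mathcal E$.

We have $\hat z=\mathcal R\hat F$, and this formula continues $\hat z$ to $\Sigma_\sigma$. By Lemma \ref{lem:res}, the inversion integral on $\re\la=1$ converges absolutely in $H$, and Cauchy's theorem gives
\[
z=z^\flat+z^\sharp,\qquad
z^\flat(t)=\frac1{2\pi i}\int_{\Gamma^\flat}e^{\la t}\hat z\,d\la,\qquad
z^\sharp(t)=\frac1{2\pi i}\int_{\Gamma^\sharp}e^{\la t}\hat z\,d\la .
\]
Here $\Gamma^\flat=\Gamma_\ep\cap\Sigma_\sigma$, with $\ep$ small, joins $-\sigma-i\sigma$ to $-\sigma+i\sigma$, and $\Gamma^\sharp=\{-\sigma+i\tau:|\tau|\ge\sigma\}$. Both parts are real, and $z^\flat$ is smooth with values in $V$.

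\smallskip\noindent\textbf{Step 2 (high frequencies).}
On $\Gamma^\sharp$ we have $|\la|\|\hat z\|_H+\|\nabla\hat z\|\le C\|\hat F\|_H$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{high}
\|z^\sharp(t)\|_H\le Ce^{-\sigma t}\mathcal E,\qquad
\int_\R e^{2\sigma s}\big(\|\pa_sz^\sharp\|_H^2+\|\nabla z^\sharp\|^2\big)ds\le C\mathcal E^2 .
\end{equation}
For times larger than $1$, $z^\sharp=u-z^\flat$ is a weak solution with source $-F^\flat$, where
\[
F^\flat(t)=\frac1{2\pi i}\int_{\Gamma^\flat}e^{\la t}\hat F\,d\la .
\]
As $\hat F$ is entire, $\Gamma^\flat$ may be replaced by the vertical segment with the same endpoints. Hence $\|F^\flat(t)\|_H\le Ce^{-\sigma t}\mathcal E$. By \eqref{energy},
\[
E(z^\sharp;t)\le E(z^\sharp;s)+\frac14\int_s^t\|F^\flat\|_H^2\,d\tau\qquad(1\le s\le t).
\]
Averaging over $s\in[t-1,t]$ and using \eqref{high}, we get $E(z^\sharp;t)\le Ce^{-2\sigma t}\mathcal E^2$.

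\smallskip\noindent\textbf{Step 3 (low frequencies).}
Put $g(\la)=v_0+\la Bu_0$, so that $\|g(\la)\|_H\le C(1+|\la|)\mathcal E$. Transforming \eqref{dw} gives $\hat u=\mathcal Rg$ for $\re\la>0$. By analytic continuation,
\[
\hat z=\mathcal Rg-\Theta\quad\text{on }\Sigma_\sigma,\qquad
\Theta(\la)=\int_0^1e^{-\la s}(1-\eta(s))u(s)\,ds .
\]
The identity $\mathcal R=G+K\mathcal R$ then yields
\[
\hat z=\sum_{j<m}K^jGg+K^m\mathcal Rg-\Theta .
\]
We estimate the contribution of each part to $z^\flat$, and to $\pa_tz^\flat$, in the norm of $V$.

The function $\Theta$ is entire with values in $V$. Moving the contour as in Step 2, we see that it contributes $O(e^{-\sigma t}\mathcal E)$.

By \eqref{Uint}, $K^jGg$ contributes $p_j(t)$ minus the integral over $\Gamma_\ep\setminus\Gamma^\flat$. On these two rays $\re\la\le-\sigma$, and $\|K^jGg\|_V$ grows at most polynomially by \eqref{GK}. So this integral and its time derivative are $O(e^{-\sigma t}\mathcal E)$.

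Finally, for $\la\in\Sigma_\sigma$ with $|\la|\le\sqrt2\sigma$, Lemma \ref{lem:res} gives $\|\mathcal Rg\|_\la\le C|\la|^{-1/2}\mathcal E$. Hence \eqref{GK} gives
\[
\|K^m\mathcal Rg\|_V\le C|\la|^{-1/2}\|K^m\mathcal Rg\|_\la\le C|\la|^{m\kappa-1}\mathcal E .
\]
Letting $\ep\to0$, we bound this contribution and its time derivative by
\[
C\mathcal E\int_0^{\sqrt2\sigma}e^{-rt/\sqrt2}r^{m\kappa-1}dr\le Ct^{-m\kappa}\mathcal E .
\]
Since $u=z^\flat+z^\sharp$ for $t\ge1$, the proposition follows.
\end{proof}

\section{Proof of the diffusion phenomenon}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\omega_0(t)=\omega(t;u_0)+\omega(t;Bu_1)$. Since $a\ge a_1$, both $\omega(t;v_0)$ and $\omega(t;Bu_0)$ are at most $C\omega_0(t)$. Also $[w]_t\le|w(t)|_t+t|w_t(t)|_t$. Proposition \ref{prop:loc} therefore gives
\begin{equation}\label{pj}
[U_jv_0]_t\le Ct^{-j\kappa}\omega_0(t),\qquad
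[U_j'Bu_0]_t\le Ct^{-j\kappa-1}\omega_0(t).
\end{equation}
Given $n\ge0$ and $\nu>0$, choose $m>n$ with $m\kappa\ge\nu+2$, and write
\[
u-\sum_{j<n}p_j=\sum_{n\le j<m}p_j+r_m .
\]
Proposition \ref{prop:rem} gives $[r_m]_t\le Ct^{2-m\kappa}\mathcal E$. Thus, for all data in $V\times L^2$,
\begin{equation}\label{general}
\Big[u-\sum_{j<n}p_j\Big]_t\le Ct^{-n\kappa}\omega_0(t)+C_\nu t^{-\nu}\mathcal E\qquad(t\ge1).
\end{equation}
Take $\nu=\gamma+n\kappa+1$, and use \eqref{omX} and $\mathcal E\le CI$. This proves \eqref{main2}.

The second estimate in \eqref{main1} is the case $n=1$. The first follows from it and \eqref{pj}, because $u-v=(u-p_0)+U_0'Bu_0$ and $\kappa>1$.
\end{proof}

\begin{remark}\label{rem:slow}
For $0\le\beta<(N+\alpha)/2$, the Cauchy--Schwarz inequality gives $\omega(t;f)\le Ct^{-\beta/(2+\alpha)}\|\lr{x}^\beta f\|_H$. Suppose that $(u_0,u_1)\in V\times L^2$ and only $\lr{x}^\beta u_0,\ \lr{x}^\beta a^{-1}u_1\in H$. Then \eqref{pj} and \eqref{general} show that \eqref{main1} and \eqref{main2} hold with $t^\gamma\ell(t)$ replaced by $t^{\beta/(2+\alpha)}$, and with $I$ replaced by $\mathcal E$ plus these two weighted norms.
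\end{remark}

\section{Optimality of the rates}\label{sec:opt}

We use the following classical properties of $h$. It is smooth on $\overline\Omega$ and satisfies $h\le C\ell(|x|)$. For large $|x|$ we have $|\nabla h|\le Ch/|x|$, by the gradient estimate for positive harmonic functions. Every harmonic function in $\Omega$ that vanishes on $\pa\Omega$ and is $O(\ell(|x|))$ is a multiple of $h$.

\subsection{Lower bounds for the heat semigroup}
Fix $\chi\in C^\infty(\R^N)$ with $0<\chi\le1$, $\chi=1$ on $D_1$, and $\chi=|x|^{-N-\alpha-2}$ for $|x|\ge2$. Put
\[
\psi_R(x)=h(x)\chi(x/R),\qquad M(f)=\int_\Omega fh\,d\mu\quad(f\in X).
\]

\begin{lemma}\label{lem:low}
Let $f\in X$ be real.
\begin{itemize}
\item[(i)] If $M(f)\ne0$, there are $\Lambda\ge1$ and $c>0$ such that, for all large $t$,
\begin{gather}
\big|(e^{-tL}f,\psi_{\Lambda\rho(t)})_H\big|\ge|M(f)|/2,\label{mass}\\
\|e^{-tL}f\|_H\ge ct^{-\gamma}\ell(t)^{-1},\qquad\|Le^{-tL}f\|_H\ge ct^{-\gamma-1}\ell(t)^{-1}.\label{low}
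\end{gather}
\item[(ii)] If $M(f)=0$, then $\|Le^{-tL}f\|_H=o(t^{-\gamma-1}\ell(t)^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R$ be large. Then $\Delta\psi_R=0$ for $|x|<R$. For $|x|\ge R$ we have $|\Delta\psi_R|\le CR^{-2}\psi_R$, because $|\nabla\chi|+|\Delta\chi|\le C\chi$. Hence $\psi_R\in D(L)$ and
\[
|L\psi_R|\le\ep\psi_R,\qquad\ep=C_0R^{-2-\alpha}.
\]
The semigroup $e^{-tL}$ preserves positivity, by the Beurling--Deny criterion \cite[Chapter 2]{Ou}. Differentiating $e^{\pm\ep t}e^{-tL}\psi_R$ in $t$, we find
\[
e^{-\ep t}\psi_R\le e^{-tL}\psi_R\le e^{\ep t}\psi_R .
\]
For $R=\Lambda\rho(t)$ we have $\ep t=C_0\Lambda^{-2-\alpha}$, and so
\[
\big|(e^{-tL}f,\psi_R)_H-(f,\psi_R)_H\big|\le\big(e^{C_0\Lambda^{-2-\alpha}}-1\big)\int_\Omega|f|h\,d\mu .
\]
Fix $\Lambda$ so that the right side is at most $|M(f)|/4$. Since $(f,\psi_R)_H\to M(f)$ as $t\to\infty$, \eqref{mass} follows.

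The inequality $\ell(Rr)\le C\ell(R)(1+r)$ gives $\|\psi_R\|_H\le C\ell(R)R^{(N+\alpha)/2}$. This proves the first bound in \eqref{low}.

For $A>1$, contractivity of the semigroup, Proposition \ref{prop:loc} and \eqref{omX} give
\[
\|e^{-tL}f\|_H\le\|e^{-AtL}f\|_H+At\|Le^{-tL}f\|_H
\le\frac{C\|f\|_X}{A^\gamma t^\gamma\ell(t)}+At\|Le^{-tL}f\|_H .
\]
Fixing $A$ large, we obtain the second bound in \eqref{low}.

(ii) Since $\|Le^{-tL}f\|_H\le Ct^{-1}\|e^{-tL/2}f\|_H$, it suffices to show that $t^\gamma\ell(t)\|e^{-tL}f\|_H\to0$. Let $t_i\to\infty$. Choose real unit vectors $g_i\in H$ with $\|e^{-t_iL}f\|_H=(f,e^{-t_iL}g_i)_H$, and put $w_i=t_i^\gamma\ell(t_i)e^{-t_iL}g_i$. By Lemma \ref{lem:pt},
\[
|w_i|\le C\ell(|x|),\qquad|\Delta w_i|\le Ct_i^{-1}a\,\ell(|x|)\qquad\text{in }\Omega\cap D_{\rho(t_i)} .
\]
By Caccioppoli's inequality, a subsequence converges almost everywhere and weakly in $H^1(\Omega\cap D_R)$ for every $R$. The limit is harmonic, vanishes on $\pa\Omega$ and is $O(\ell(|x|))$, so it is a multiple of $h$. By dominated convergence, $\int_{|x|<\rho(t_i)}fw_i\,d\mu$ tends to a multiple of $M(f)=0$.

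The rest of $(f,w_i)_H$ is at most $t_i^\gamma\ell(t_i)\|1_{\{|x|\ge\rho(t_i)\}}f\|_H$, which tends to $0$ because $f\in X$. Thus $(f,w_i)_H\to0$ along a subsequence of every sequence $t_i\to\infty$, as required.
\end{proof}

\subsection{Lower bounds for the higher profiles}
Put $y_j(t)=U_j(t)v_0$, and note that $M(v_0)=M_0$.

\begin{lemma}\label{lem:obs}
Assume $v_0\in X$ and $M_0\ne0$, and let $j\ge1$. Suppose that $z\in C((t_0,\infty);L^2_{\rm loc}(\Omega))$ solves
\begin{equation}\label{eqz}
az_t-\Delta z=-\pa_t^2y_{j-1}
\end{equation}
in distributions. Then $\limsup_{t\to\infty}t^{\gamma+j\kappa}\ell(t)\|z(t)\|_H>0$.
\end{lemma}

\begin{proof}
For $T\ge1$ and $\rho=\rho(T)$ define
\[
Y_j^T(x,s)=T^{2\gamma+j\kappa}\ell(T)\,y_j(\rho x,Ts),\qquad a^T(x)=\rho^{-\alpha}a(\rho x),
\]
and define $Z^T$ from $z$ with the same scaling as $Y_j^T$. On $\rho^{-1}\Omega$ we have $a_1|x|^\alpha\le a^T\le a_2\lr{x}^\alpha$.

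Proposition \ref{prop:loc} and \eqref{omX} give, uniformly in $T$,
\[
\|Y_j^T(s)\|_{H^1(\R^N)}+\|\pa_sY_j^T(s)\|_{H^1(\R^N)}\le Cs^{-\gamma}\qquad(s\ge1).
\]
By the theorems of Rellich and Arzel\`a--Ascoli, there is a sequence $T_i\to\infty$ along which, for every $j\ge0$,
\[
Y_j^T\to Y_j\quad\text{in }C([1,S];L^2(D_R))\text{ for all }S,R .
\]
The limits satisfy $\|Y_j(s)\|_{L^2(\R^N)}\le Cs^{-\gamma}$.

We first show that $Y_0\not\equiv0$. Since $h(\rho x)\le C\ell(T)\lr{x}$, a change of variables in \eqref{mass} gives
\[
|M_0|/2\le C\int_{\R^N}|Y_0^T(x,1)|\lr{x}^{1+\alpha}\chi(x/\Lambda)\,dx .
\]
The weight belongs to $L^2(\R^N)$, and $Y_0^T(1)$ is bounded in $L^2$ and converges in $L^2_{\rm loc}$. We may therefore pass to the limit, and $Y_0(1)\ne0$.

Suppose now that $Y_{j-1}\not\equiv0$. Then $\pa_s^2Y_{j-1}\ne0$ in $\mathcal O=(\R^N\setminus\{0\})\times(1,\infty)$, because a function that is affine in $s$ and tends to $0$ as $s\to\infty$ vanishes. Choose $\varphi\in C_c^\infty(\mathcal O)$ with $\iint Y_{j-1}\varphi_{ss}\ne0$.

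Since $\rho^2=T^{2-\kappa}$, equation \eqref{eqz} rescales to $a^TZ^T_s-\Delta Z^T=-\pa_s^2Y_{j-1}^T$. For large $T$ this holds near the support of $\varphi$, so
\[
\iint Z^T(a^T\varphi_s+\Delta\varphi)\,dx\,ds=\iint Y_{j-1}^T\varphi_{ss}\,dx\,ds .
\]
On $\operatorname{supp}\varphi$ we have $c\le a^T\le C$. It follows that
\begin{equation}\label{Zlow}
\liminf_{i\to\infty}\|Z^{T_i}\|_{L^2(\operatorname{supp}\varphi)}>0 .
\end{equation}

By \eqref{eqU}, $z=y_j$ solves \eqref{eqz}, and for this choice \eqref{Zlow} gives $Y_j\not\equiv0$. By induction, all the $Y_j$ are nonzero. Hence \eqref{Zlow} holds for every $j\ge1$ and every solution $z$ of \eqref{eqz}.

Finally,
\[
\Big(\int_{\rho^{-1}\Omega}|Z^T(x,s)|^2a^T\,dx\Big)^{1/2}=T^{\gamma+j\kappa}\ell(T)\|z(Ts)\|_H .
\]
If $\|z(t)\|_H$ were $o(t^{-\gamma-j\kappa}\ell(t)^{-1})$, this would contradict \eqref{Zlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
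All error terms below are measured in $H$.

(i) By \eqref{main1},
\[
u-v=-Le^{-tL}Bu_0+O(t^{-\gamma-\kappa}\ell(t)^{-1}).
\]
Since $\kappa>1$ and $M(Bu_0)=M_1$, the claim follows from Lemma \ref{lem:low} and the upper bound in \eqref{main1}.

(ii) Estimate \eqref{main2} with $n+1$ in place of $n$, together with \eqref{pj}, gives
\begin{equation}\label{lead}
u-\sum_{j<n}p_j=y_n+O(t^{-\gamma-n\kappa-1}\ell(t)^{-1})\qquad(n\ge0).
\end{equation}
For $n=0$ apply \eqref{low} to $f=v_0$. For $n\ge1$ apply Lemma \ref{lem:obs} to $z=y_n$.

(iii) Put $z=p_0-w+y_1$. Both $p_0$ and $w$ solve the homogeneous heat equation, so $z$ solves \eqref{eqz} with $j=1$. By \eqref{lead}, $u-w=z+O(t^{-\gamma-\kappa-1}\ell(t)^{-1})$. Lemma \ref{lem:obs} completes the proof.
\end{proof}

\end{document}
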